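\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}

\title{Calabi-Yau-tilted algebras with prescribed negative extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CC}{CC}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

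\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Over any field, a dg-algebra with finite-dimensional homology concentrated in
degrees $0,\dots,r$ is the truncated endomorphism dg-algebra of an
$m$-cluster-tilting object in an $m$-Calabi-Yau category whenever $m>2r+2$.
This bound is optimal. For smaller $m$ we characterize the truncations of exact
Calabi-Yau dg-algebras in terms of cyclic homology. For graded algebras in
characteristic zero we deduce a converse to the Keller-Reiten theorem,
including the case $m=2$.
\end{abstract}

\maketitle

\section{Introduction}

The cluster categories of Buan, Marsh, Reineke, Reiten and
Todorov~\cite{BMRRT} led to the study of pairs $(\cC,T)$, where $\cC$ is an
$m$-Calabi-Yau triangulated category and $T$ is an $m$-cluster-tilting object
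in it. The algebras $A=\End_\cC(T)$ are called \emph{$m$-Calabi-Yau-tilted}.
Their homological behavior depends on the negative extensions of $T$.
Following Beligiannis~\cite{Bel}, we call $T$ \emph{$r$-corigid} if
\begin{equation} \tag{$\star_r$}
\Hom_\cC(T,\Sigma^{-i}T)=0 \quad\text{for } 0<i\leq r .
\end{equation}
Keller and Reiten~\cite{KR07,KR08} proved that if $T$ is $(m-2)$-corigid, which
is no condition when $m=2$, then $A$ is Gorenstein and stably
$(m+1)$-Calabi-Yau. Beligiannis~\cite[Theorem~B]{Bel} refined this to other
values of $r$.

In the opposite direction, Ladkani~\cite{Lad} proved that over an
algebraically closed field every finite-dimensional algebra is
$m$-Calabi-Yau-tilted for every $m>2$. One is led to ask how many of the
negative extensions can be prescribed along with $A$, and which algebras occur
when one prescribes more than that. In this paper we prove the following, for
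$m\geq2$ and $0\leq r\leq m-1$. Let $\Lambda$ be a dg-algebra over an arbitrary
field whose homology is finite-dimensional and lies in homological degrees
$0,\dots,r$.
\begin{itemize}
\item
If $m>2r+2$, then $\Lambda$ is the $r$-truncated endomorphism dg-algebra of an
$m$-cluster-tilting object in an $m$-Calabi-Yau category. In particular, every
finite-dimensional algebra is the endomorphism algebra of an $r$-corigid one.
Both statements fail whenever $m\leq 2r+2$ (Corollary~\ref{c:sharp}).
Ladkani's theorem is the case $r=0$ over an algebraically closed field.

\item
For any $m$, the dg-algebra $\Lambda$ is the $r$-truncation of a connective
exact $(m+1)$-Calabi-Yau dg-algebra if and only if $\HC_m(\Lambda)$ contains a
class satisfying Poincar\'e duality in an explicit range of degrees
(Theorem~\ref{t:main}). The range is empty when $m>2r+2$.

\item
Let $m\leq 2r+2$ and let $A=\bigoplus_{w\geq0}A_w$ be a finite-dimensional
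graded algebra in characteristic zero with $A_0$ semisimple. Then $A$ is the
endomorphism algebra of an $r$-corigid $m$-cluster-tilting object in an
algebraic $m$-Calabi-Yau category if and only if it is Gorenstein of dimension
at most $m-1-r$ and bimodule stably $(m+1)$-Calabi-Yau
(Theorem~\ref{t:converse}).
\end{itemize}
For such graded algebras and algebraic categories, the first and third
statements answer the question for all $m$ and $r$. We do not know whether the
third one holds without a grading.

Partial converses to the Keller-Reiten theorem were known. Amiot and
Oppermann~\cite{AO} recognize a graded Gorenstein algebra as a higher
preprojective algebra when its stable Calabi-Yau isomorphism has degree one and
certain graded extension groups vanish. Garcia Elsener~\cite{GE} treats
monomial algebras for $m=2$. Jasso and Muro~\cite{JM} treat periodic
cluster-tilting objects, whose endomorphism algebras are self-injective; this
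covers the case $r=m-1$. Their Batalin-Vilkovisky obstruction is the model for
the condition $Bc=0$ in Theorem~\ref{t:bimod}. Keller and Liu~\cite{KL},
Tomonaga~\cite{Tom} and Hanihara~\cite{Han} reconstruct $\cC$ from the entire
connective endomorphism dg-algebra of $T$, and~\cite{Tom} characterizes these
dg-algebras. In our problem only a truncation is given, and the rest has to be
constructed.

As in~\cite{Lad}, our categories are the generalized cluster categories of
Amiot~\cite{Ami} and Guo~\cite{Guo}. For $m>2r+2$ we follow Ladkani's idea of
applying Keller's Calabi-Yau completion to a finite approximation of $\Lambda$.
For $m\leq2r+2$ we are guided instead by Turaev's realization theorem for
Poincar\'e complexes~\cite{Tur}, see also~\cite{BBH}. From a Hochschild class
we build a perfect $\Lambda$-bimodule, realize it as
$\Lambda\otimes_\Gamma\Lambda$ for a smooth dg-algebra $\Gamma$, and then use
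Connes' operator to lift the class to $\Gamma$.

\section{Recollections}

\subsection{Notations}

We fix a field $K$ and integers $m\geq2$ and $0\leq r\leq m-1$, and we set
\[
n=m+1, \qquad D=\Hom_K(-,K).
\]
Degrees are homological, so that $\hh_i=\hh^{-i}$. A complex is
\emph{$k$-connective} if $\hh_i=0$ for $i<k$, \emph{connective} if it is
$0$-connective, and \emph{locally finite} if each $\hh_i$ is
finite-dimensional. A morphism is $k$-connective if its cone is. Connective
dg-algebras are assumed to vanish in negative degrees. A dg-algebra is
\emph{$r$-truncated} if it is locally finite with homology in degrees
$0,\dots,r$. Tensor products are derived, except when we compute with explicit
models. Triangulated categories are $K$-linear and have split idempotents.

\begin{defn}
A triangulated category $\cC$ is \emph{$m$-Calabi-Yau} if it is $\Hom$-finite
and $\Hom_\cC(X,Y)\cong D\Hom_\cC(Y,\Sigma^mX)$ naturally in $X$ and $Y$. An
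object $T$ of such a category is \emph{$m$-cluster-tilting} if
\[
\add T=\{X : \Hom_\cC(T,\Sigma^iX)=0 \text{ for } 0<i<m\}.
\]
\end{defn}

In this situation we have, by~\cite[Theorem~3.1]{IY},
\begin{equation} \label{e:IY}
\cC=\add T * \add\Sigma T*\dots*\add\Sigma^{m-1}T,
\end{equation}
where $\mathcal{X}*\mathcal{Y}$ consists of the middle terms of triangles
$X\to Z\to Y$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. If $\cC$ is
algebraic, an enhancement gives a dg-algebra $\cE$ and an equivalence
$\cC\simeq\per\cE$ taking $T$ to $\cE$, see~\cite[\S3.6]{Kel06}. We call
$\tau_{\leq r}\tau_{\geq0}\cE$ the \emph{$r$-truncated endomorphism dg-algebra}
of $T$. Its homology is $\bigoplus_{i=0}^r\Hom_\cC(T,\Sigma^{-i}T)$. Thus it is
quasi-isomorphic to an ordinary algebra $A$ precisely when $T$ is $r$-corigid
and $\End_\cC(T)\cong A$.

\subsection{Cells}

Let $E$ be a connective dg-algebra. A dg-module $Q$ \emph{has cells in $[a,b]$}
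if it lies in $\add\Sigma^aE*\dots*\add\Sigma^bE$. Then $Q$ is perfect and
$a$-connective, and $\Hom_{\cD(E)}(Q,N)=0$ if $N$ is $(b+1)$-connective. If a
left module $N$ has homology in degrees $\leq k$, then $Q\otimes_EN$ has
homology in degrees $\leq b+k$. For a simple left $\hh_0(E)$-module $S$ we write
$\hh_j(Z;S)=\hh_j(Z\otimes_ES)$. The next lemma is the usual construction of
minimal resolutions.

\begin{lemma} \label{l:cells}
Let $E$ be locally finite, let $Z$ be a locally finite $a$-connective dg-module
and let $k$ be an integer. There is a triangle $Z'\to Z\to Z''$ in which $Z'$
has cells in $[a,k]$ and $Z''$ is $(k+1)$-connective, such that:
\begin{enumerate}
\item[(a)] if $\hh_j(Z;S)=0$ for all simple $S$, then $Z'$ has no cells in
degree $j$;
\item[(b)] if $\hh_j(Z;S)=0$ for all simple $S$ and all $j>k$, then $Z''=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $Z^a=Z$. Given the $j$-connective module $Z^j$, choose $U_j\in\add E$ and
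$\Sigma^jU_j\to Z^j$ inducing a projective cover of $\hh_j(Z^j)$. Its cone
$Z^{j+1}$ is locally finite and $(j+1)$-connective. The chosen map is bijective
on $\hh_j(-;S)$, so $\hh_i(Z^{j+1};S)\cong\hh_i(Z^j;S)$ for $i>j$. Hence
$U_j\otimes_ES\cong\hh_j(Z;S)$. Take $Z''=Z^{k+1}$. Then (a) is clear, and in
case (b) the module $Z''$ is $j$-connective for every $j$.
\end{proof}

A dg-algebra $R$ is \emph{smooth} if it is perfect over
$R^e=R^{op}\otimes_KR$. In that case the category $\cD_{\mathrm{fd}}(R)$ of
modules with finite-dimensional total homology is contained in $\per R$.

\begin{lemma}[see \cite{KY}] \label{l:locfin}
If $R$ is smooth and connective and $\hh_0(R)$ is finite-dimensional, then $R$
is locally finite.
\end{lemma}
\begin{proof}
If $\hh_0(R),\dots,\hh_j(R)$ are finite-dimensional, the fiber of
$R\to\tau_{\leq j}R$ is perfect and $(j+1)$-connective. So its homology
$\hh_{j+1}(R)$ in degree $j+1$ is finitely generated over $\hh_0(R)$.
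\end{proof}

\subsection{Hochschild classes and generalized cluster categories}

We regard $R$-bimodules as left or right $R^e$-modules as needed, and write
\[
X^\vee=\RHom_{R^e}(X,R^e),\quad
\HH^i(R,M)=\Hom_{\cD(R^e)}(R,\Sigma^iM),\quad
\HH_j(R,M)=\hh_j(M\otimes_{R^e}R).
\]
If $X$ is perfect, a class $c\in\hh_n(X\otimes_{R^e}Y)$ is the same as a
morphism $\Sigma^nX^\vee\to Y$. This morphism induces on $\hh_{n-i}(-;S)$ the map
\begin{equation} \label{e:cap}
\Hom_{\cD(R^e)}(X,\Sigma^iS)\to\hh_{n-i}(Y;S),\qquad x\mapsto(x\otimes1)c .
\end{equation}
For $c\in\HH_n(R)=\HH_n(R,R)$, and any $R$, the same formula is the usual
\emph{cap product} $\HH^i(R,S)\to\HH_{n-i}(R,S)$. We denote by $B$ both Connes'
map $\HC_{j}\to\HH_{j+1}$ and its composition with $\HH_j\to\HC_j$.

\begin{defn}[see \cite{VdB}]
Let $\Gamma$ be smooth. A class $\gamma\in\HH_n(\Gamma)$ is
\emph{nondegenerate} if the corresponding morphism
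$\Sigma^n\Gamma^\vee\to\Gamma$ is invertible. We call $\Gamma$ \emph{bimodule
$n$-Calabi-Yau} if such a class exists, and \emph{exact $n$-Calabi-Yau} if one
exists in $B\HC_m(\Gamma)$.
\end{defn}

\begin{lemma} \label{l:half}
Let $\Gamma$ be smooth and connective with $\hh_0(\Gamma)$ finite-dimensional.
If the cap product with $\gamma\in\HH_n(\Gamma)$ is bijective on
$\HH^i(\Gamma,S)$ for all $i\leq n/2$ and all simple $\hh_0(\Gamma)$-bimodules
$S$, then $\gamma$ is nondegenerate.
\end{lemma}
\begin{proof}
The flip of $\Gamma\otimes_{\Gamma^e}\Gamma$ acts trivially on
homology~\cite[Appendix~C]{VdB}. Indeed, for a cofibrant bimodule resolution
$\eps\colon X\to\Gamma$, the homotopy equivalences
$\eps\otimes1,1\otimes\eps\colon X\otimes_\Gamma X\to X$ are homotopic, and the
maps they induce on
$X\otimes_{\Gamma^e}X=(X\otimes_\Gamma X)\otimes_{\Gamma^e}\Gamma$ differ by the
flip.

Since $D\HH_j(\Gamma,S)=\HH^j(\Gamma,DS)$, the cap product amounts to the
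pairing of finite-dimensional spaces
\[
\HH^i(\Gamma,S)\times\HH^{n-i}(\Gamma,DS)\to K,\qquad
(x,y)\mapsto\mathrm{ev}\bigl((x\otimes y)\gamma\bigr).
\]
As $\gamma$ is invariant under the flip, the pairings for $(i,S)$ and
$(n-i,DS)$ are transposes of each other up to sign. So the cap product is
bijective for all $i$ and $S$. The cone of $\Sigma^n\Gamma^\vee\to\Gamma$ then
vanishes by Lemmas~\ref{l:cells} and~\ref{l:locfin}.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.8]{Kel11}, \cite[Theorem~1.1]{Kel18}}, see
also \cite{Yeu}] \label{t:Keller}
Let $R$ be smooth and let $\Theta$ be a cofibrant resolution of
$\Sigma^mR^\vee$. The tensor algebra $\mathbf{T}_R(\Theta)$ is smooth and exact
$n$-Calabi-Yau.
\end{theorem}

\begin{theorem}[{\cite[\S2]{Ami}, \cite[\S2]{Guo}}, see also
{\cite[Lemma~2.7]{Lad}}] \label{t:AG}
Let $\Gamma$ be smooth, connective and bimodule $n$-Calabi-Yau with
$\hh_0(\Gamma)$ finite-dimensional. Then
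$\cC_\Gamma=\per\Gamma/\cD_{\mathrm{fd}}(\Gamma)$ is $m$-Calabi-Yau, the image
$T$ of $\Gamma$ is $m$-cluster-tilting, and the projection induces isomorphisms
$\hh_i(\Gamma)\to\Hom_{\cC_\Gamma}(T,\Sigma^{-i}T)$ for $0\leq i\leq m-1$.
\end{theorem}

Idempotents split in $\cC_\Gamma$, as they do in its fundamental domain. For the
enhancement of $\cC_\Gamma$ by the dg-quotient, the $r$-truncated endomorphism
dg-algebra of $T$ is $\tau_{\leq r}\Gamma$.

\section{The construction}

Throughout this section $\Lambda$ is an $r$-truncated dg-algebra, considered up
to quasi-isomorphism, and $S$ ranges over the simple
$\hh_0(\Lambda)$-bimodules.

\subsection{Approximations and partial duality}

\begin{defn}
An \emph{$r$-approximation} of $\Lambda$ is a smooth connective dg-algebra $R$
with an $(r+2)$-connective morphism $R\to\Lambda$. Equivalently, the morphism
identifies $\Lambda$ with $\tau_{\leq r}R$. We set
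$P_R=\Lambda\otimes_R\Lambda=R\otimes_{R^e}\Lambda^e$. This is a perfect
$\Lambda$-bimodule with a multiplication map $P_R\to\Lambda$.
\end{defn}

\begin{lemma} \label{l:approx}
\begin{enumerate}
\item[(a)] If $R$ is connective, any $s$-connective morphism
$f\colon R\to\Lambda$ with $s\geq1$ extends to a quasi-isomorphism
$R\langle V\rangle\to\Lambda$, where the free generators $V$ have degrees
$\geq s$.
\item[(b)] $\Lambda$ has an $r$-approximation $R$ such that the bimodule $R$ has
cells in $[0,r+2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose generators of the $\hh_0(R)$-bimodule $\hh_s(\cone f)$. Each is
represented by a cycle $a\in R_{s-1}$ and an element $\lambda\in\Lambda_s$ with
$\partial\lambda=f(a)$. Adjoin for each a free generator $v$ with $\partial v=a$
and $f(v)=\lambda$. For the resulting dg-algebra $R'$, the quotient $R'/R$ is
$s$-connective and $\hh_s(R'/R)\to\hh_s(\cone f)$ is onto. So $R'\to\Lambda$ is
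$(s+1)$-connective, and (a) follows by iteration.

For (b), start from the free algebra on lifts of a basis of $\hh_0(\Lambda)$
and perform this step for $s=1,\dots,r+1$. Finitely many generators suffice each
time: for $s=1$ because $\hh_0(\Lambda)$ is finitely presented and
$\hh_1(\Lambda)$ is finite-dimensional, and for $s>1$ by Lemma~\ref{l:locfin}.
Here we use that a dg-algebra $R=K\langle W\rangle$ on finitely many generators
of degrees $0,\dots,s$ is resolved by the cone of
$R\otimes W\otimes R\to R\otimes R$, which has cells in $[0,s+1]$.
\end{proof}

Given an $r$-approximation $R$, part (a) allows us to assume that
$\Lambda=R\langle V\rangle$. Then $J=\Lambda/R$ vanishes in degrees $<r+2$, and
$\Lambda$ and $J$ are cofibrant over $R$ on either side. The kernel $\Omega$ of
$P_R\to\Lambda$ is isomorphic to $\Lambda\otimes_RJ$. Hence $P_R\to\Lambda$ is
$(r+3)$-connective, and there is an exact sequence of $R$-bimodules
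\begin{equation} \label{e:d}
0\to J\xrightarrow{d}\Omega\to J\otimes_RJ\to0,\qquad
d\lambda=\lambda\otimes1-1\otimes\lambda .
\end{equation}

\begin{defn} \label{d:nondeg}
A class $c\in\HH_n(\Lambda)$ is \emph{$r$-nondegenerate} if for every $S$ the
cap product $\HH^i(\Lambda,S)\to\HH_{n-i}(\Lambda,S)$ is
\[
\text{surjective for } m-r-1\leq i\leq r+1,\qquad
\text{injective for } m-r\leq i\leq r+2 .
\]
\end{defn}

Both ranges are empty precisely when $m>2r+2$.

\begin{lemma} \label{l:nec}
Let $P'\to\Lambda$ and $P\to\Lambda$ be $(r+3)$-connective morphisms from perfect
$\Lambda$-bimodules. If a class in $\hh_n(P'\otimes_{\Lambda^e}P)$ defines an
isomorphism $\Sigma^n(P')^\vee\to P$, then its image in $\HH_n(\Lambda)$ is
$r$-nondegenerate.
\end{lemma}
\begin{proof}
The cap product factors as
\[
\HH^i(\Lambda,S)\to\Hom(P',\Sigma^iS)\xrightarrow{\sim}\hh_{n-i}(P;S)
\to\HH_{n-i}(\Lambda,S).
\]
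The first map is bijective for $i\leq r+1$ and injective for $i=r+2$. The last
is bijective for $n-i\leq r+1$ and surjective for $n-i=r+2$.
\end{proof}

\subsection{Smooth dg-algebras from Hochschild classes}
\label{ssec:smooth}

In this subsection we assume that $m\leq2r+2$, that is, $n\leq 2r+3$.

\begin{lemma} \label{l:P}
Let $c\in\HH_n(\Lambda)$ be $r$-nondegenerate. There are a perfect bimodule $P$
with cells in degrees $\leq n$, an $(r+3)$-connective morphism
$\mu\colon P\to\Lambda$ and a class
$\wt c\in\hh_n(\Lambda\otimes_{\Lambda^e}P)$ with $(1\otimes\mu)\wt c=c$, such
that
\begin{equation} \label{e:halfdual}
\HH^i(\Lambda,S)\to\hh_{n-i}(P;S),\qquad x\mapsto(x\otimes1)\wt c,
\end{equation}
is bijective for all $i\leq r+1$ and all $S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:cells} there is an $(n+2)$-connective morphism $X\to\Lambda$ from
a perfect bimodule. Then $c$ lifts to $\hh_n(X\otimes_{\Lambda^e}\Lambda)$ and
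gives a triangle
\[
\Sigma^nX^\vee\to\Lambda\to Z .
\]
For $i\leq n$ we have $\Hom(X,\Sigma^iS)=\HH^i(\Lambda,S)$, and by~\eqref{e:cap}
the first map induces the cap product with $c$ on $\hh_{n-i}(-;S)$. Since
$m\leq2r+2$, this is surjective for $n-i=r+2$ and injective for $n-i=r+1$. Hence
$\hh_{r+2}(Z;S)=0$. Lemma~\ref{l:cells} now gives a triangle $Z'\to Z\to Z''$ in
which $Z'$ has cells in degrees $\leq r+1$ and $Z''$ is $(r+3)$-connective.

Let $\mu\colon P\to\Lambda$ be the fiber of $\Lambda\to Z\to Z''$. It is
$(r+3)$-connective. The octahedral axiom gives a triangle
\[
\Sigma^nX^\vee\to P\to Z'
\]
whose first map lifts $\Sigma^nX^\vee\to\Lambda$. So $P$ is perfect. That first
map is a class in $\hh_n(X\otimes_{\Lambda^e}P)$, and we let $\wt c$ be its
image in $\hh_n(\Lambda\otimes_{\Lambda^e}P)$. Clearly $(1\otimes\mu)\wt c=c$.

Let $i\leq r+1$. If $n-i\geq r+2$, then~\eqref{e:halfdual} is bijective because
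$\hh_j(Z';S)=0$ for $j\geq r+2$. If $n-i\leq r+1$, then $\mu$
identifies~\eqref{e:halfdual} with the cap product with $c$, which is bijective
since $m-r\leq i\leq r+1$. Finally, taking $i<0$ shows that $\hh_j(P;S)=0$ for
$j>n$. So $P$ has cells in degrees $\leq n$ by Lemma~\ref{l:cells}.
\end{proof}

\begin{lemma} \label{l:realize}
Let $P$ be a perfect $\Lambda$-bimodule with cells in degrees $\leq n$ and let
$\mu\colon P\to\Lambda$ be $(r+3)$-connective. There are an $r$-approximation
$\Gamma$ of $\Lambda$ and an isomorphism $P_\Gamma\cong P$ in $\cD(\Lambda^e)$
which identifies the multiplication map with $\mu$.
\end{lemma}
\begin{proof}
Take $R$ as in Lemma~\ref{l:approx}(b), and $J,\Omega$ as in~\eqref{e:d}. Since
$P_R$ has cells in $[0,r+2]$, its multiplication map lifts along $\mu$ to a
morphism $v\colon P_R\to P$. Let $F$ and $Q$ be the fibers of $\mu$ and $v$. The
octahedral axiom gives a triangle
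\[
Q\to\Omega\xrightarrow{u}F
\]
such that the connecting morphism $\Lambda\to\Sigma F$ of $\mu$ is the
composition of $\Lambda\to\Sigma\Omega$ with $\Sigma u$. As $\Omega$ and $F$ are
$(r+2)$-connective, $Q$ is $(r+1)$-connective. Also $\hh_j(Q;S)=0$ for
$j>\max(n-1,r+2)$. By Lemma~\ref{l:cells}, $Q$ has cells in $[r+1,2r+2]$.

We claim that $Q\cong Q'\otimes_{R^e}\Lambda^e$ for an $R$-bimodule $Q'$ with
cells in the same interval. The cells themselves lift because
$\hh_0(R^e)=\hh_0(\Lambda^e)$. Suppose that the part of $Q$ with cells in
$[r+1,j]$ has been lifted to $Q'_j$, where $j\leq2r+1$. The next attaching map
corresponds to a morphism $\Sigma^jU\to Q'_j\otimes_{R^e}\Lambda^e$ with
$U\in\add R^e$. It lifts to $Q'_j$, because
$Q'_j\to Q'_j\otimes_{R^e}\Lambda^e$ is $(2r+3)$-connective. The claim follows
by induction.

Since $J\otimes_RJ$ is $(2r+4)$-connective, \eqref{e:d} shows that the morphism
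$Q'\to\Omega$ adjoint to $Q\to\Omega$ equals $d\varphi$ for some
$\varphi\colon Q'\to J$. Represent $Q'$ by a semi-free bimodule with generators
in degrees $\geq r+1$, possibly infinitely many, and $\varphi$ by a chain map.
Lift $\varphi$ to a map of graded bimodules $\wt\varphi\colon Q'\to\Lambda$. Then
$\delta=\partial\wt\varphi-\wt\varphi\partial$ takes values in $R$ and
anticommutes with the differentials. Define
\[
\Gamma=\mathbf{T}_R(Q'),\qquad
\partial q=\partial_{Q'}q+\delta(q)\quad(q\in Q').
\]
The map $\wt\varphi$ extends $R\to\Lambda$ to a morphism of dg-algebras
$\Gamma\to\Lambda$. It is $(r+2)$-connective, since $J$ is $(r+2)$-connective
and $\Gamma/R$ is $(r+1)$-connective. The map $q\mapsto q\otimes1-1\otimes q$
gives an exact sequence of dg-bimodules
\[
0\to\Gamma\otimes_RQ'\otimes_R\Gamma\to\Gamma\otimes_R\Gamma\to\Gamma\to0 .
\]
Its first two terms are perfect, so $\Gamma$ is smooth.

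Extending scalars to $\Lambda^e$, we see that $P_\Gamma$ is the mapping cone of
the map $Q'\otimes_{R^e}\Lambda^e\to\Omega\subseteq P_R$ induced by $d\varphi$.
Its map to $\Lambda$ is the multiplication on $P_R$ and zero on the other
summand. The kernel of this map is $\cone(Q\to\Omega)$, which is isomorphic to
$F$ compatibly with the maps from $\Omega$. Therefore $P_\Gamma\to\Lambda$ and
$\mu$ have the same connecting morphism $\Lambda\to\Sigma\Omega\to\Sigma F$, and
so they are isomorphic over $\Lambda$.
\end{proof}

\begin{prop} \label{p:Gamma}
Let $c\in\HH_n(\Lambda)$ be $r$-nondegenerate. There are an $r$-approximation
$\Gamma$ of $\Lambda$ and a preimage $\wt c\in\HH_n(\Gamma,\Lambda)$ of $c$ such
that every preimage of $\wt c$ in $\HH_n(\Gamma)$ is nondegenerate.
\end{prop}
\begin{proof}
Apply Lemmas~\ref{l:P} and~\ref{l:realize}, and note that
$\HH_n(\Gamma,\Lambda)=\hh_n(\Lambda\otimes_{\Lambda^e}P_\Gamma)$. Let $\gamma$
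be a preimage of $\wt c$. For $i\leq r+1$ the restriction
$\HH^i(\Lambda,S)\to\HH^i(\Gamma,S)=\Hom(P_\Gamma,\Sigma^iS)$ is bijective, and
its composition with the cap product with $\gamma$ is the
bijection~\eqref{e:halfdual}. Every integer $i\leq n/2$ is at most $r+1$, so
Lemma~\ref{l:half} applies.
\end{proof}

It remains to lift $\wt c$. The argument uses the linear part of the familiar
computation of the cyclic homology of a tensor algebra,
compare~\cite[\S3.1]{Lod} and~\cite{Kel18}.

\begin{lemma} \label{l:lift}
Let $\Gamma$ be an $r$-approximation of $\Lambda$, and let
$\wt c\in\HH_n(\Gamma,\Lambda)$ have image $c\in\HH_n(\Lambda)$.
\begin{enumerate}
\item[(a)] If $c=B\xi$ with $\xi\in\HC_m(\Lambda)$, then $\xi$ has a preimage
$\eta\in\HC_m(\Gamma)$ such that $B\eta$ maps to $\wt c$.
\item[(b)] If $m\leq2r+1$ and $Bc=0$, then $\wt c$ has a preimage in
$\HH_n(\Gamma)$.
\end{enumerate}
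\end{lemma}
\begin{proof}
We may assume that $\Gamma\subseteq\Lambda$ and that $J=\Lambda/\Gamma$ vanishes
in degrees $<r+2$. Denote by $\CH$ the normalized Hochschild complex and by
$\CC$ the cyclic complex of a mixed complex. Let $F\subseteq\CH(\Lambda)$ be
spanned by the tensors $a_0\otimes\dots\otimes a_k$ with at most one entry
outside $\Gamma$. It is a mixed subcomplex, and
\[
\CH(\Gamma)\subseteq\CH(\Gamma,\Lambda)\subseteq F .
\]
A tensor with two entries in $J$ has degree at least $2r+5$. So $F$ and
$\CH(\Lambda)$ have the same Hochschild and cyclic homology in degrees
$\leq2r+3$. Put
\[
G=F/\CH(\Gamma),\qquad G'=\CH(\Gamma,J)\subseteq G,\qquad
Y=G/G'=F/\CH(\Gamma,\Lambda).
\]

We claim that the chain map $\beta\colon\Sigma G'\to Y$ induced by $B$ is a
quasi-isomorphism. The complex $Y$ is spanned by the tensors
\[
a_0\otimes\dots\otimes a_p\otimes y\otimes a_{p+1}\otimes\dots\otimes a_k
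\qquad(p\geq0,\ a_i\in\Gamma,\ y\in J).
\]
Reading them cyclically from $y$ identifies $Y$ with
$\Sigma J\otimes_{\Gamma^e}(X\otimes_\Gamma X)$, where $X$ is the normalized bar
resolution of $\Gamma$. The augmentation of the second factor $X$ therefore
induces a quasi-isomorphism
$\eps\colon Y\to\Sigma J\otimes_{\Gamma^e}X=\Sigma G'$. It kills the tensors with
$p>0$, and sends $a_0\otimes y\otimes a_1\otimes\dots\otimes a_k$ to
$\pm a_0y\otimes a_1\otimes\dots\otimes a_k$. The only term of
$B(y\otimes a_1\otimes\dots\otimes a_k)$ with $p=0$ is
$1\otimes y\otimes a_1\otimes\dots\otimes a_k$. Thus $\eps\beta$ sends each
homogeneous tensor to itself up to sign, which proves the claim.

It follows that the map $G'\oplus\Sigma G'\to G$, $(x,x')\mapsto x+Bx'$, from
the free mixed complex on $G'$ is a quasi-isomorphism. Hence so is the inclusion
$G'\to\CC(G)$. Consequently the right vertical map in the following commutative
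diagram with exact rows is a quasi-isomorphism:
\[
\begin{array}{ccccccccc}
0&\to&\Sigma\CC(\CH(\Gamma))&\to&\Sigma\CC(F)&\to&\Sigma\CC(G)&\to&0\\
&&\downarrow{\scriptstyle B}&&\downarrow{\scriptstyle B}&&
\downarrow{\scriptstyle B}\\
0&\to&\CH(\Gamma,\Lambda)&\to&F&\to&Y&\to&0 .
\end{array}
\]

For (a), since $n\leq2r+3$ we may regard $\xi$ and $c$ as classes of degree $n$
in the middle column. The image of $c$ in $\hh_n(Y)$ vanishes, because $c$ comes
from $\wt c$. So $\xi$ vanishes in $\hh_n(\Sigma\CC(G))$ and has a preimage
$\eta_0\in\HC_m(\Gamma)$. The difference between $\wt c$ and the image of
$B\eta_0$ comes from $\hh_{n+1}(Y)\cong\hh_{n+1}(\Sigma\CC(G))$ under the
connecting map. Adding the corresponding element of $\HC_m(\Gamma)$ to $\eta_0$
gives $\eta$.

For (b), let $z\in\CH(\Gamma,\Lambda)$ be a cycle representing $\wt c$ and let
$\bar z$ be its image in $G'$. Since $n+1\leq2r+3$, the cycle $Bz$ is a boundary
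in $F$. So $\beta(\bar z)$ is a boundary in $Y$, and by the claim $\bar z$ is a
boundary in $G'=\CH(\Gamma,\Lambda)/\CH(\Gamma)$. Hence $\wt c$ lifts.
\end{proof}

\subsection{Truncated dg-algebras are $(m>2r+2)$-CY-tilted}

We now drop the assumption that $m\leq2r+2$.

\begin{theorem} \label{t:main}
The following conditions on an $r$-truncated dg-algebra $\Lambda$ over an
arbitrary field are equivalent:
\begin{enumerate}
\item[(a)] $\Lambda$ is quasi-isomorphic to $\tau_{\leq r}\Gamma$ for a smooth,
connective, exact $(m+1)$-Calabi-Yau dg-algebra $\Gamma$;
\item[(b)] there is $\xi\in\HC_m(\Lambda)$ such that $B\xi$ is
$r$-nondegenerate.
\end{enumerate}
They always hold if $m>2r+2$. When they hold, $\Lambda$ is the $r$-truncated
endomorphism dg-algebra of an $m$-cluster-tilting object in an algebraic
$m$-Calabi-Yau category.
\end{theorem}
\begin{proof}
Assume (a), and let $B\eta\in\HH_n(\Gamma)$ be nondegenerate. Its image in
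$\hh_n(P_\Gamma\otimes_{\Lambda^e}P_\Gamma)$ defines an isomorphism
$\Sigma^nP_\Gamma^\vee\to P_\Gamma$. By Lemma~\ref{l:nec}, the image of $\eta$
in $\HC_m(\Lambda)$ satisfies (b).

If $m\leq2r+2$, then (b) implies (a) by Proposition~\ref{p:Gamma} and
Lemma~\ref{l:lift}(a).

Let $m>2r+2$ and take $R$ as in Lemma~\ref{l:approx}(b). The bimodule
$\Theta\cong\Sigma^mR^\vee$ has cells in $[m-r-2,m]$, so it is
$(r+1)$-connective, as are all its positive tensor powers. Hence
$\Gamma=\mathbf{T}_R(\Theta)$ is connective, and the projection $\Gamma\to R$ is
bijective on $\hh_i$ for $i\leq r$. So (a) holds by Theorem~\ref{t:Keller}.

The last assertion follows from Theorem~\ref{t:AG}.
\end{proof}

For ordinary algebras and $m\leq 2r+1$, the same construction also describes the
truncations of all the dg-algebras allowed in Theorem~\ref{t:AG}, exact or not.

\begin{theorem} \label{t:bimod}
Let $A$ be a finite-dimensional algebra and let $m\leq2r+1$. Then $A$ has a
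bimodule $(m+1)$-Calabi-Yau $r$-approximation if and only if there is an
$r$-nondegenerate class $c\in\HH_{m+1}(A)$ with $Bc=0$.
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition~\ref{p:Gamma} and Lemma~\ref{l:lift}(b).
Conversely, the image $c$ of a nondegenerate class $\gamma\in\HH_n(\Gamma)$ is
$r$-nondegenerate by Lemma~\ref{l:nec}. The class $Bc$ is the image of $B\gamma$
under a map which factors through
$\HH_{n+1}(\Gamma,A)\cong\HH^{-1}(\Gamma,A)=0$.
\end{proof}

An algebra $A$ is \emph{Gorenstein of dimension at most $g$} if $DA$ has
projective dimension at most $g$ on both sides. The next lemma goes back
to~\cite{KR07,KR08} and~\cite{Bel}. We prove it in the form that we need.

\begin{lemma} \label{l:Gor}
Let $T$ be an $r$-corigid $m$-cluster-tilting object in an $m$-Calabi-Yau
category $\cC$, where $m\leq2r+2$. Then $A=\End_\cC(T)$ is Gorenstein of
dimension at most $g=m-1-r$.
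\end{lemma}
\begin{proof}
Write $h^k=\Hom_\cC(T,\Sigma^k-)$ and $Y_0=\Sigma^mT$. Then $h^k(T)=0$ for the
nonzero $k$ in $[-r,m-1]$. By duality, $h^0(Y_0)=DA$ and $h^k(Y_0)=0$ for the
nonzero $k$ in $[1-m,r]$. Choose triangles $Y_{j+1}\to T_j\to Y_j$ with
$T_j\in\add T$ and $h^0(T_j)\to h^0(Y_j)$ onto. Since $g\leq r+1$, the long
exact sequences show by induction on $j\leq g$ that
\[
h^k(Y_j)=0\quad(1\leq k\leq r+j),\qquad
h^{-k}(Y_j)=0\quad(1\leq k\leq g-j).
\]
By the first statement, $Y_g\in\add T$. By the second, the sequences
$0\to h^0(Y_{j+1})\to h^0(T_j)\to h^0(Y_j)\to0$ are exact for $j<g$. They splice
to a projective resolution of $DA$ of length at most $g$. For the other side,
use $\cC^{op}$.
\end{proof}

\begin{cor} \label{c:sharp}
Over any field the following are equivalent:
\begin{enumerate}
\item[(a)] $m>2r+2$;
\item[(b)] every $r$-truncated dg-algebra is the $r$-truncated endomorphism
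dg-algebra of an $m$-cluster-tilting object in an algebraic $m$-Calabi-Yau
category;
\item[(c)] every finite-dimensional algebra is the endomorphism algebra of an
$r$-corigid $m$-cluster-tilting object in an $m$-Calabi-Yau category.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{t:main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is
clear. The algebra $K[x,y]/(x,y)^2$ is local and not self-injective, hence not
Gorenstein. So Lemma~\ref{l:Gor} gives (c)$\Rightarrow$(a).
\end{proof}

\subsection{A converse to the Keller-Reiten theorem}

\begin{defn}[\cite{AO}]
A Gorenstein algebra $A$ is \emph{bimodule stably $n$-Calabi-Yau} if
$\Sigma^{n+1}A^\vee\cong A$ in $\cD_{\mathrm{fd}}(A^e)/\per A^e$.
\end{defn}

Since $\Ext^i_{A^e}(A,A^e)\cong\Ext^i_A(DA,A)$, the complex $A^\vee$ is
$(-g)$-connective when $A$ is Gorenstein of dimension at most $g$.

In the next proposition the Calabi-Yau property is assumed only for the
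triangulated category, and not for its enhancement. The smoothness assertion is
known, see~\cite[Corollary~5.23]{Han} and also~\cite{Tom}.

\begin{prop} \label{p:alg}
Let $K$ be perfect, let $T$ be an $r$-corigid $m$-cluster-tilting object in an
algebraic $m$-Calabi-Yau category $\cC$, and let $A=\End_\cC(T)$. Then $A$ has
an $r$-approximation $\Gamma$ with $\Sigma^nP_\Gamma^\vee\cong P_\Gamma$ in
$\cD(A^e)$.
\end{prop}
\begin{proof}
Write $\cC=\per\cE$ and $T=\cE$. Put $\Gamma=\tau_{\geq0}\cE$, $G=\cE/\Gamma$
and $\Phi=-\otimes_\Gamma\cE$. Then $\Gamma$ is locally finite, $\Gamma\to A$ is
$(r+2)$-connective, and $G$ has homology in degrees $\leq-m$. For each
$X\in\cD(\Gamma)$ there is a triangle
\begin{equation} \label{e:G}
X\to\Phi X\to X\otimes_\Gamma G .
\end{equation}
If $X$ has cells in degrees $\leq j$, its last term has homology in degrees
$\leq j-m$. Hence every morphism $\Sigma^j\Phi U\to\Phi X$ with
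$U\in\add\Gamma$ is then in the image of $\Phi$. By induction and a shift
of~\eqref{e:IY}, every object of $\cC$ is isomorphic to $\Phi X'$ for some $X'$
with cells in $[1,m]$.

We claim that every finite-dimensional $A$-module $M$ is perfect over $\Gamma$
and satisfies $\Phi M=0$. Choose $X_1$ with cells in $[0,1]$ and
$\hh_0(X_1)=M$. Choose $X'$ with cells in $[1,m]$ and an isomorphism
$\Phi X'\to\Phi X_1$. By~\eqref{e:G} it comes from a morphism $X'\to X_1$,
because $X'$ is $1$-connective and $X_1\otimes_\Gamma G$ has homology in
negative degrees. The cone $X$ of this morphism has cells in $[0,m+1]$, and
$\hh_0(X)=M$ and $\Phi X=0$. So $X\cong\Sigma^{-1}X\otimes_\Gamma G$ has
homology in degrees $\leq0$. Thus $X\cong M$, as claimed.

As $K$ is perfect, each simple $A$-bimodule is a summand of $M'\otimes_KM$ for a
simple left module $M'$ and a simple right module $M$. By the claim,
$\Gamma\otimes_{\Gamma^e}(M'\otimes_KM)=M\otimes_\Gamma M'$ has bounded
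homology. So $\Gamma$ is smooth by Lemma~\ref{l:cells}(b).

Let $L=\Sigma^{-m}DG$. It is connective, and
$\hh_j(L)=D\Hom_\cC(T,\Sigma^{m+j}T)$ for $j\geq0$. By naturality of the
Calabi-Yau isomorphisms, $\hh_0(L)\cong A$ as a bimodule, and $\hh_*(L)$ is
freely generated as a left $\hh_*(\Gamma)$-module by the element corresponding
to $\mathrm{id}_T$. So $L\cong\Gamma$ as a left module. Therefore the homology
of $DA\otimes_\Gamma L$ is the bimodule $DA$, concentrated in degree $0$.

The claim also gives $\RHom_\Gamma(DA,\cE)=\RHom_\cE(\Phi DA,\cE)=0$. Using
smoothness, we get isomorphisms in the derived category of
$\Gamma$-$A$-bimodules
\begin{align*}
\Gamma^\vee\otimes_\Gamma A
&\cong\RHom_{\Gamma^e}(\Gamma,\Hom_K(DA,\Gamma))\cong\RHom_\Gamma(DA,\Gamma)\\
&\cong\Sigma^{-1}\RHom_\Gamma(DA,G)\cong\Sigma^{-n}D(DA\otimes_\Gamma L)
\cong\Sigma^{-n}A .
\end{align*}
The last one holds because, over a connective dg-algebra, a module with homology
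in a single degree is determined by that homology. Hence
$P_\Gamma^\vee\cong A\otimes_\Gamma\Gamma^\vee\otimes_\Gamma A
\cong\Sigma^{-n}P_\Gamma$.
\end{proof}

The next lemma uses the Cartan homotopy formula for the Euler derivation, as
in~\cite{Goo}.

\begin{lemma} \label{l:Euler}
Let $K$ have characteristic zero and let $A=\bigoplus_{w\geq0}A_w$ be a
finite-dimensional graded algebra with $\HH_n(A_0)=0$. For each $c\in\HH_n(A)$
there is $\xi\in\HC_m(A)$ such that $c$ and $B\xi$ have the same cap product on
$\HH^*(A,S)$ for every simple bimodule $S$.
\end{lemma}
\begin{proof}
Let $\theta$ be the derivation acting on $A_w$ as multiplication by $w$, and let
\[
e(a_0\otimes\dots\otimes a_k)
=\pm\,\theta(a_k)a_0\otimes a_1\otimes\dots\otimes a_{k-1}
\]
be the contraction with it. By~\cite[\S4.1]{Lod}, $Be+eB$ acts as multiplication
by $w$ on the part of $\HH_*(A)$ of weight $w$. By assumption the components
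$c_w$ of $c$ have positive weights. So $c=Be(z)+eB(z)$ for $z=\sum_wc_w/w$.

The class $eB(z)$ is represented by a sum of tensors whose zeroth entry lies in
the nilpotent ideal $A_{>0}$, which annihilates $S$. The cap product with a
cocycle $x$ of degree $i$ sends $a_0\otimes\dots\otimes a_n$ to
$\pm a_0x(a_1,\dots,a_i)\otimes a_{i+1}\otimes\dots\otimes a_n$, so it kills
these tensors. Take for $\xi$ the image of $e(z)$ in $\HC_m(A)$.
\end{proof}

\begin{theorem} \label{t:converse}
Let $A$ be a finite-dimensional algebra over a perfect field $K$ and let
$m\leq2r+2$. Consider the following conditions:
\begin{enumerate}
\item[(a)] $A$ is the endomorphism algebra of an $r$-corigid $m$-cluster-tilting
object in an algebraic $m$-Calabi-Yau category;
\item[(b)] $A$ is Gorenstein of dimension at most $m-1-r$ and bimodule stably
$(m+1)$-Calabi-Yau;
\item[(c)] $\HH_{m+1}(A)$ contains an $r$-nondegenerate class;
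\item[(d)] $A$ has an exact $(m+1)$-Calabi-Yau $r$-approximation.
\end{enumerate}
Then \textup{(d)}$\Rightarrow$\textup{(a)}$\Rightarrow$\textup{(b)}%
$\Rightarrow$\textup{(c)}. All four are equivalent if $K$ has characteristic
zero and $A$ admits a non-negative grading with $\HH_{m+1}(A_0)=0$, for instance
one with $A_0$ semisimple.
\end{theorem}
\begin{proof}
Theorem~\ref{t:AG} gives (d)$\Rightarrow$(a). Under the additional hypotheses,
Lemma~\ref{l:Euler} and Theorem~\ref{t:main} give (c)$\Rightarrow$(d). For the
other implications put $g=m-1-r$, so that $g\leq r+1$ and $n-g=r+2$.

Assume (a). By Lemma~\ref{l:Gor}, $A$ is Gorenstein of dimension at most $g$, so
$\Sigma^nA^\vee$ is $(r+2)$-connective. Let $P=P_\Gamma$ be as in
Proposition~\ref{p:alg}. Since $P\to A$ is $(r+3)$-connective, we have
$\tau_{\leq r+1}P\cong A$, and $A^\vee\to P^\vee$ is bijective on $\hh_{-i}$ for
$i\leq r+1$. So $\Sigma^nA^\vee\to\Sigma^nP^\vee\cong P$ is bijective on $\hh_j$
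for $j\geq n-r-1$, and in particular for $j\geq r+2$. Its cone is therefore $A$,
and we obtain a triangle
\begin{equation} \label{e:tri}
\Sigma^nA^\vee\to P\to A\to\Sigma^{n+1}A^\vee
\end{equation}
with $P$ perfect. This proves (b).

Assume (b). We first construct a triangle~\eqref{e:tri} with $P$ perfect. The
complex $N=\Sigma^{n+1}A^\vee$ is $(r+3)$-connective. Represent the isomorphism
in (b) by a fraction $A\xrightarrow{a}N'\xleftarrow{s}N$, where $V=\cone s$ is
perfect. Brutal truncation gives a triangle $V'\to V\to V''$ of perfect
complexes, with the cells of $V'$ in degrees $\leq g$ and those of $V''$ in
degrees $>g$. Then $\Hom(A,V'')=0$ and $\Hom(V',\Sigma N)=0$. So $A\to N'\to V$
factors through $V'$, and $V'\to V$ lifts to $N'$. Subtracting the resulting
morphism $A\to V'\to N'$ from $a$ does not change the fraction in the quotient
category, and makes $a$ factor through $s$. Thus the isomorphism is represented
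by a morphism $A\to N$, whose fiber $P$ is perfect.

The algebra $A^e$ is Gorenstein, being a tensor product of Gorenstein algebras,
so $A^{\vee\vee}\cong A$. Applying $\Sigma^n(-)^\vee$ to~\eqref{e:tri} gives a
triangle $\Sigma^nA^\vee\to P'\to A$ with $P'=\Sigma^nP^\vee$. Both $P\to A$ and
$P'\to A$ are $(r+3)$-connective, and $\Sigma^n(P')^\vee\cong P$. Now (c)
follows from Lemma~\ref{l:nec}.
\end{proof}

\begin{remark}
The grading plays no part in conditions (a)--(d); in particular, the isomorphism
in (b) need not be homogeneous. The grading and the characteristic are used only
in Lemma~\ref{l:Euler}. Without them, Theorems~\ref{t:main} and~\ref{t:bimod}
still give (a) when the class in (c) can be chosen in the image of $B$, or, for
$m\leq2r+1$, in its kernel.
\end{remark}

\subsection{Examples}

\begin{example}
Let $K$ have characteristic zero and let $A=KQ/I$, where $I$ is an admissible
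ideal which is homogeneous for some positive integer weights on the arrows. Take
$m=2$ and $r=0$ in Theorem~\ref{t:converse}. We find that $A$ is the
endomorphism algebra of a $2$-cluster-tilting object in an algebraic
$2$-Calabi-Yau category if and only if it is Gorenstein of dimension at most one
and bimodule stably $3$-Calabi-Yau. In that case $A\cong\hh_0(\Gamma)$ for a
connective exact $3$-Calabi-Yau dg-algebra $\Gamma$.
\end{example}

\begin{example}
Let $K$ be perfect, let $m\geq3$ and let $A$ have finite global dimension $d$.
Then $\HH^i(A,S)$ and $\HH_i(A,S)$ vanish for $i>d$, so the zero class is
$r$-nondegenerate when $r\leq m-1-d$. The Gorenstein dimension of $A$ is $d$. By
Theorem~\ref{t:main} and Lemma~\ref{l:Gor}, the largest $r\leq m-1$ for which
$A$ is the endomorphism algebra of an $r$-corigid $m$-cluster-tilting object in
an $m$-Calabi-Yau category is
\[
\max\bigl(\lfloor(m-3)/2\rfloor,\ m-1-d\bigr).
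\]
\end{example}

\begin{example}
Let $A=K[x]/(x^2)$ in characteristic zero. It is self-injective and
$A^\vee\cong A$. The first syzygy of the bimodule $A$ is its twist by
$x\mapsto-x$, which is not stably isomorphic to $A$. So $A$ is bimodule stably
$(m+1)$-Calabi-Yau if and only if $m$ is even. By Corollary~\ref{c:sharp} and
Theorem~\ref{t:converse}, the largest $r\leq m-1$ attained in an algebraic
category is $m-1$ for even $m$, and $(m-3)/2$ for odd $m$.

On the other hand, the stable category of $A$-modules is the category of
finite-dimensional vector spaces, which is Calabi-Yau of every dimension in the
sense used here. Hence the bimodule condition in Theorem~\ref{t:converse}(b)
cannot be replaced by this property of the stable category.
\end{example}

\end{document}
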